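\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathbf{1}}

\title{Existence and non-existence of moments of passage times for Markov chains:\\ necessary and sufficient Lyapunov criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For continuous-time Markov chains on countable sets, Menshikov and Petritis gave one sufficient Lyapunov condition for a moment of a passage time to be finite and another for it to be infinite. We replace both by equivalences, valid for every real order $q>0$ and, more generally, for every doubling moment function. Divergence is characterised by three time-independent functions when the chain is recurrent and its generator has finite rows, and by finitely supported test functions for every chain. With infinite rows, no finite family of drifts can characterise it. Finiteness is characterised by two functions for every chain, including the null recurrent range $q<1$, where one function is not enough. As an application, we obtain an integral test at the critical order for models of Lamperti type.
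\end{abstract}

\section{Introduction, notation, and main results}
\subsection{Introduction}

This paper is about deciding, from drift inequalities alone, whether a given moment of the passage time $\tau_A$ of a Markov chain is finite or infinite.

The standard method goes back to Lamperti \cite{Lam} and to Aspandiiarov, Iasnogorodski and Menshikov \cite{AIM}; see also \cite{AI,MPW,MW}. For a continuous-time chain with generator $\Gamma$ and arbitrary jump rates, it is the main theorem of Menshikov and Petritis \cite{MP}, which has two halves. In the first, a function $V$ tending to infinity and satisfying
\begin{equation}\label{eq:MP1}
\Gamma V\le -cV^{1-1/q}
\end{equation}
outside a sublevel set $A$ gives finite moments of all orders less than $q$. (In \cite{MP}, $V=f^p$ and $q=p/2$. The order $q$ itself is reached when $q\ge1$.) In the second, two functions $f\le bg$ tending to infinity and satisfying, for some $r>1$,
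\begin{equation}\label{eq:MP2}
\Gamma g\ge -c_1,\qquad \Gamma g^r\le c_2g^{r-1},\qquad \Gamma f^p\ge0
\end{equation}
outside suitable sublevel sets give infinite moments of all orders greater than $p$. For ergodic processes, related conditions yield subgeometric moments \cite{DFG} and lower bounds on tails \cite{BM}. All these are sufficient conditions.

The equivalences known to us concern orders at least one. Finiteness of an integer moment is characterised by an iteration of Foster's criterion \cite{Mao}, and finiteness of subgeometric moments by time-dependent Lyapunov functions \cite{Ber,TT}. Wei \cite{Wei} characterised the divergence of integer moments by sequences of test functions; the inequality for the order $\ell+1$ contains the $\ell$-th moment itself. See \cite{WCZ} for the first moment on general state spaces.

Our first aim is a necessary and sufficient condition for \emph{non-existence} at every order. The condition \eqref{eq:MP2} is far from necessary: it can have no solution for a chain with no finite moment at all (\S\ref{ssec:comb}). We obtain an exact condition which still consists of three drift inequalities.

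Our second aim is to do the same for \emph{existence}, above all for $q<1$ and for slower moments such as $\E\ln(1+\tau_A)$. In that range \eqref{eq:MP1} turns out to be necessary, but not sufficient, for the $q$-th moment to be finite. A second function closes the gap.

Finally, we show that the one structural hypothesis in our results cannot be removed, and we treat some critical models at the order separating finite from infinite moments.

\subsection{Notation}

We follow \cite{MP}. The state space $\X$ is countably infinite. The generator $\Gamma$ is irreducible, and $\gamma_x=-\Gamma_{xx}=\sum_{y\ne x}\Gamma_{xy}$ lies in $]0,\infty[$. We write $P$ for the transition matrix of the embedded chain, $(\xi_t)$ for the minimal continuous-time chain, $(\mathcal F_t)$ for its filtration, $\zeta$ for its explosion time, and $\tau_A$ for its hitting time of $A$. Whenever we write $\Gamma f(x)=\sum_y\Gamma_{xy}f(y)$, the series is required to converge absolutely. We say that $\Gamma$ is \emph{row-finite} if each row has finitely many non-zero entries. The notation $f\to\infty$ means that the sublevel sets of $f$ are finite.

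Fix any set $A\subset\X$ and a starting point $o\notin A$. Let $D$ be the set of states that can be reached from $o$ without entering $A$. For $F\subset D$ put
\[
T_F=\tau_{\X\setminus F}\wedge\zeta,\qquad
\partial F=\{y\notin F:\Gamma_{xy}>0\text{ for some }x\in F\}.
\]
The boundary $\partial F$ may meet $A$. We study $T=T_D$, which equals $\tau_A\wedge\zeta$ when the chain starts in $D$. Thus $T=\tau_A$ for a non-explosive chain, in particular for a recurrent one, and $T=\zeta$ when $A=\emptyset$. A function is \emph{admissible on $F$} if it is non-negative on $\X$ and strictly positive on $F$.

\begin{defi}
A \emph{gauge} is an increasing homeomorphism $\chi$ of $[0,\infty[$, of class $C^1$ on $]0,\infty[$, such that $\phi:=\chi'\circ\chi^{-1}$ is positive, non-increasing and convex on $]0,\infty[$.
\end{defi}

A gauge is concave, hence subadditive. We fix a gauge $\chi$ and a number $\beta>1$, and set
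\[
\psi=\chi^\beta,\qquad \chi(\infty)=\psi(\infty)=\infty.
\]
The main case is $\psi(t)=t^q$ with $q>0$ arbitrary. It is obtained by choosing any $s\in]0,1]$ with $s<q$ and taking
\begin{equation}\label{eq:power}
\chi(t)=t^s,\qquad \phi(u)=su^{1-1/s},\qquad \beta=q/s.
\end{equation}
By lemma \ref{lem:doubling}, every unbounded non-decreasing doubling function is comparable at infinity to some $\chi^\beta$. All such moment functions are therefore covered.

\subsection{Main results}
\subsubsection{Existence or non-existence of moments}

\begin{theo}\label{thm:main}
\leavevmode
\begin{enumerate}
\item We have $\E_o\psi(T)<\infty$ if and only if there exist a function $f$ admissible on $D$ and a function $V\ge f^\beta$ such that
\begin{equation}\label{eq:E}
\Gamma f\le-\phi(f),\qquad \Gamma V\le f^{\beta-1}\Gamma f\qquad\text{on }D.
\end{equation}
\item Suppose that there exist a function $f$ admissible on $D$ and real functions $h,v$, with $h(o)>0$, such that
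\begin{equation}\label{eq:N}
-\phi(f)\le\Gamma f\le0,\qquad \Gamma v\le-f^{\beta-1}\Gamma f,\qquad \Gamma h\ge0\qquad\text{on }D,
\end{equation}
and that for every $n\ge1$ there is a finite set $F_n\subset D$ containing $o$ with
\begin{equation}\label{eq:cut}
v\ge f^\beta+nh\qquad\text{on }\partial F_n.
\end{equation}
Then $\E_o\psi(T)=\infty$.
\item Conversely, suppose that $\Gamma$ is row-finite and $\Pp_o(\tau_A<\infty)=1$. If $\E_o\psi(T)=\infty$, then functions and sets as in statement 2 exist.
\end{enumerate}
\end{theo}

In the case \eqref{eq:power}, the first inequality of \eqref{eq:E} is \eqref{eq:MP1} at the lower order $s$, and the second raises the order from $s$ to $q$. For $q>1$ and $s=1$, statement 1 is essentially a form of the classical $L^q$ inequalities for potentials. The contribution of the theorem lies in statement 1 for sublinear $\psi$, and in statements 2 and 3.

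\begin{rema}\label{rem:simple}
For power moments of order $q\ge1$, statements 2 and 3 hold with simpler conditions. If $q=\beta>1$, one may replace \eqref{eq:N} by
\[
\Gamma f\ge-1,\qquad \Gamma v\le f^{q-1},\qquad \Gamma h\ge0.
\]
This has the shape of \eqref{eq:MP2}, except that $v$ need no longer be a power of the first function. If $q=1$, one may omit $f$ and require $\Gamma v\le1$ and $\Gamma h\ge0$ on $D$, with $v\ge nh$ on $\partial F_n$. The sufficiency of such a pair $(h,v)$ is the idea of Wonham's criterion \cite{Won}; see also \cite{Hai}. For necessity, $v$ must be allowed to be unbounded below (\S\ref{ssec:comb}).
\end{rema}

The next theorem needs neither row-finiteness nor recurrence, and determines the moment up to a constant factor.

\begin{theo}\label{thm:var}
Let $\mathcal I$ be the infimum of $V(o)$ over the pairs $(f,V)$ of statement 1 of theorem \ref{thm:main}, with $\inf\emptyset=\infty$. Let $\mathcal S$ be the supremum of $u(o)$ over all finite sets $F\subset D$ containing $o$ and all functions $f,u$ vanishing outside $F$ such that
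\[
f>0,\qquad -\phi(f)\le\Gamma f\le0,\qquad \Gamma u\ge f^{\beta-1}\Gamma f\qquad\text{on }F.
\]
There is a constant $C$, depending only on $\beta$, such that
\[
C^{-1}\max(\mathcal I,\mathcal S)\le \E_o\psi(T)\le C\min(\mathcal I,\mathcal S).
\]
In particular, for every chain, $\E_o\psi(T)=\infty$ if and only if $\mathcal S=\infty$.
\end{theo}

With $A=\emptyset$, this decides the existence of every moment of the explosion time.

\subsubsection{The single drift inequality}

\begin{theo}\label{thm:one}
Let $0<q\le1$.
\begin{enumerate}
\item If $\E_oT^q<\infty$, then \eqref{eq:MP1} has an admissible solution on $D$, with $c=q$.
\item If $V$ is admissible and satisfies \eqref{eq:MP1} on $D$ for some $c>0$, then
\[
\int_0^\infty \Pp_o(T>t)^{1/q}\,dt\le V(o)^{1/q}/c.
\]
In particular, $\Pp_o(T>t)=o(t^{-q})$.
\item If $q<1$, there are a recurrent birth-and-death chain and a function $V\to\infty$ satisfying \eqref{eq:MP1} outside a sublevel set $A$, such that $\E_x\tau_A^q=\infty$ for all $x\notin A$.
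\end{enumerate}
\end{theo}

So in the null recurrent range, \eqref{eq:MP1} always locates the critical order but does not decide it. The strict inequality $q<p/2$ in the main theorem of \cite{MP} cannot be relaxed when $p<2$. (An intermediate corollary in the arXiv version is stated for $q\le p/2$; its endpoint has to be excluded when $p<2$.)

\subsubsection{Optimality}

\begin{prop}\label{pro:opt}
\leavevmode
\begin{enumerate}
\item There is a recurrent chain with $\E_o\tau_A^q=\infty$ for all $q>0$ and the following property. For any finitely many functions $g_i$ whose drifts $\Gamma g_i$ are defined, there is a generator $\Gamma'$ with the same rates $\gamma_x$ and the same possible jumps, such that $\Gamma'g_i=\Gamma g_i$ for all $i$ and $\E'_o\tau_A^q<\infty$ for all $q>0$.
\item For every $q\in]0,1[$, there is a recurrent chain with $\E_o\tau_A^q<\infty$ and the following property. For any $V$ with $\Gamma V<0$ outside $A$, there is an irreducible recurrent generator $\Gamma'$ on the same space such that $\Gamma'V\le\Gamma V$ outside $A$ and $\E'_o\tau_A^q=\infty$.
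\end{enumerate}
\end{prop}

By statement 1, row-finiteness cannot be dropped from theorem \ref{thm:main}, whichever finite family of drift conditions one uses. By statement 2, no class of inequalities $\Gamma V\le-\varphi(V)$ with $\varphi>0$ characterises a moment of order $q<1$.

Section \ref{sec:proof} contains the proofs of the criteria. The examples needed for statement 3 of theorem \ref{thm:one} and for proposition \ref{pro:opt} are in section \ref{sec:appl}.

\section{Proof of the main theorems}\label{sec:proof}

In this section, $C$ and the constants implicit in $\asymp$ depend only on $\beta$. For $F\subset D$, define
\[
G_Fw(x)=\E_x\int_0^{T_F}w(\xi_t)\,dt,\qquad G=G_D.
\]
The function $G_Fw$ vanishes outside $F$. On $F$, for $w\ge0$, it equals $\sum_{k\ge0}P_F^k(w/\gamma)$, where $P_F$ is the restriction of $P$ to $F$. If it is finite, then $\Gamma G_Fw=-w$ on $F$.

When $F$ is finite, irreducibility implies that $T_F<\zeta$ and that $T_F$ has all moments. Dynkin's formula then reads
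\begin{equation}\label{eq:dynkin}
\E_xg(\xi_{T_F})=g(x)+G_F(\Gamma g)(x),\qquad x\in F.
\end{equation}
If finite sets $F$ increase to $D$, then $T_F$ increases to $T$.

For each $x\in D$, fix a path from $o$ to $x$ in $D$, and let $\alpha_x>0$ be its probability for the embedded chain. If $U:\X\to[0,\infty]$ satisfies $PU\le U$ along this path, then
\begin{equation}\label{eq:path}
\alpha_xU(x)\le U(o).
\end{equation}
This applies to $U(x)=\E_x\psi(T)$ and to $U(x)=\E_x\chi(T)$. Each of them is therefore finite on $D$ as soon as it is finite at $o$.

\subsection{Estimates on gauges and potentials}

\begin{lemm}\label{lem:doubling}
Let $\psi_0\ge0$ be non-decreasing and unbounded on $[0,\infty[$, with $\psi_0(2t)\le M\psi_0(t)$ for large $t$. There are a gauge $\chi$ and a number $\beta>1$ such that $\chi^\beta/\psi_0$ is bounded away from $0$ and $\infty$ for large $t$.
\end{lemm}

\begin{proof}
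Choose $\beta>1$ with $r:=M^{1/\beta}<2$, and let $c_k=\psi_0(2^k)^{1/\beta}$. For some $k_0$ we have $0<c_k\le c_{k+1}\le rc_k$ whenever $k\ge k_0$. Put $d_{k_0}=c_{k_0}$, put $d_k=c_k-c_{k-1}$ for $k>k_0$, and define
\[
\chi(t)=\sum_{k\ge k_0}d_k\bigl(1-e^{-t2^{-k}}\bigr).
\]
For $n\ge k_0$ we have $(1-e^{-1})c_n\le\chi(2^n)\le c_n\sum_{j\ge0}(r/2)^j$, which gives the comparison. The derivative $\chi'$ is a sum of decreasing exponentials, so it is log-convex. Hence $\phi'\circ\chi=(\ln\chi')'$ is negative and non-decreasing, and $\chi$ is a gauge.
\end{proof}

In the remaining lemmata of this subsection, $F\subset D$ and $x\in F$ are given, and $\|\cdot\|$ is the norm of $L^\beta(\Pp_x)$. For non-negative functions $g$ and $a$ we write
\[
g^*=\sup_{t<T_F}g(\xi_t),\qquad K=\int_0^{T_F}a(\xi_t)\,dt.
\]
The first equivalence below consists of the inequalities of Doob and of Garsia and Neveu \cite[chapter VI]{DM}. We recall the argument.

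\begin{lemm}\label{lem:pot}
If $a\ge0$ and $g=G_Fa$ is finite, then
\[
\|K\|^\beta\asymp\|g^*\|^\beta\asymp G_F(g^{\beta-1}a)(x),
\]
infinite values being allowed.
\end{lemm}

\begin{proof}
On $\{t<T_F\}$ we have $g(\xi_t)\le\E_x(K|\mathcal F_t)$, so Doob's inequality gives $\|g^*\|\le C\|K\|$.

Let $\lambda>0$. The strong Markov property, at the time when the integral defining $K$ first exceeds $\lambda$, gives $\E_x(K-\lambda)_+\le\E_x(g^*;K>\lambda)$. This inequality remains true with $K\wedge n$ in place of $K$. Integrating it against $\lambda^{\beta-2}d\lambda$ yields
\[
\E_x(K\wedge n)^\beta\le\beta\,\E_x\bigl[g^*(K\wedge n)^{\beta-1}\bigr].
\]
H\"older's inequality and $n\to\infty$ give $\|K\|\le\beta\|g^*\|$. Consequently,
\[
G_F(g^{\beta-1}a)(x)\le\|g^*\|^{\beta-1}\|K\|\le\beta\|g^*\|^\beta.
\]

For the remaining bound, put $g_\lambda=G_F(a\id_{\{g>\lambda\}})$. Stopping at the first entrance in $\{g\le\lambda\}$ shows that $g\le\lambda+g_\lambda$. The process $g_\lambda(\xi_t)\id_{\{t<T_F\}}$ is a non-negative supermartingale, so $\lambda\Pp_x(g^*>2\lambda)\le g_\lambda(x)$. Integrating against $\lambda^{\beta-2}d\lambda$ gives
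\[
\frac{\|g^*\|^\beta}{\beta2^\beta}\le\frac{G_F(g^{\beta-1}a)(x)}{\beta-1}.\qedhere
\]
\end{proof}

Potentials are linked to passage times by a pathwise bound:
\begin{equation}\label{eq:tangent}
\text{if $f>0$ and $a\ge\phi(f)$ on $F$, then}\quad \chi(T_F)\le f^*+K.
\end{equation}
Indeed, suppose $f^*<\infty$. The tangent to the concave function $\chi$ at the point $\chi^{-1}(f^*)$ gives $\chi(T_F)\le f^*+\phi(f^*)T_F$. Since $\phi$ is non-increasing, $\phi(f^*)T_F\le K$.

The next lemma is the key to the converse statements. By solving a nonlinear equation, it turns the moment $\E_x\psi(T_F)$ into the \emph{first} moment of an additive functional.

\begin{lemm}\label{lem:scale}
Suppose that $W_F(y):=\E_y\chi(T_F)$ is finite for all $y\in F$.
\begin{enumerate}
\item We have $W_F=G_Fa$ with $a\ge\phi(W_F)$ on $F$, and $\|W_F^*\|^\beta\le C\,\E_x\psi(T_F)$.
\item There is a function $f\le W_F$, admissible on $F$, such that $f=G_F\phi(f)$. It satisfies
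\begin{equation}\label{eq:key}
G_F\bigl(f^{\beta-1}\phi(f)\bigr)(x)\asymp\E_x\psi(T_F),
\end{equation}
infinite values being allowed.
\end{enumerate}
\end{lemm}

\begin{proof}
1. Write $\chi(T_F)=\int_0^{T_F}\chi'(T_F-t)\,dt$. The Markov property gives $W_F=G_Fa$ with $a(y)=\E_y\phi(\chi(T_F))$. This is finite because $a/\gamma\le W_F$, and it is at least $\phi(W_F(y))$ by Jensen's inequality. On $\{t<T_F\}$ we have $W_F(\xi_t)\le\E_x(\chi(T_F)|\mathcal F_t)$, so Doob's inequality gives the bound on $W_F^*$.

2. For $y\in F$, the map $m\mapsto m-\phi(m)/\gamma_y$ is continuous and strictly increasing on $]0,\infty[$. Its limit at $0$ is negative and its limit at $\infty$ is $\infty$. Its inverse $\Theta_y$ is therefore defined, positive, continuous and increasing on $[0,\infty[$. By statement 1, $W_F(y)\ge\Theta_y(PW_F(y))$.

Let $f_0=0$, and let $f_{n+1}(y)=\Theta_y(Pf_n(y))$ on $F$ and $f_{n+1}=0$ elsewhere. By induction, $f_n\le f_{n+1}\le W_F$. The limit $f$ is positive on $F$ and satisfies $f=\phi(f)/\gamma+P_Ff$ there. Moreover $P_F^nf\le P_F^nW_F\to0$, since $P_F^nW_F$ is the tail of the convergent series $G_Fa$. Iterating the equation gives $f=G_F\phi(f)$.

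Apply lemma \ref{lem:pot} with $a=\phi(f)$. The left side of \eqref{eq:key} is comparable to both $\|f^*\|^\beta$ and $\|K\|^\beta$. The upper bound follows from $f\le W_F$ and statement 1. The lower bound follows from \eqref{eq:tangent}.
\end{proof}

We now pass from the equation to the two corresponding inequalities. It matters in what follows that the last term of \eqref{eq:lower} has coefficient one.

\begin{lemm}\label{lem:two}
Let $F$ be finite and $f$ admissible on $F$. Put $a=-\Gamma f$ on $F$.
\begin{enumerate}
\item If $a\ge\phi(f)$ on $F$, then
\begin{equation}\label{eq:upper}
\E_x\psi(T_F)\le C\bigl[G_F(f^{\beta-1}a)(x)+\E_xf^\beta(\xi_{T_F})\bigr].
\end{equation}
\item If $0\le a\le\phi(f)$ on $F$, then
\begin{equation}\label{eq:lower}
G_F(f^{\beta-1}a)(x)\le C\,\E_x\psi(T_F)+\E_xf^\beta(\xi_{T_F}).
\end{equation}
\end{enumerate}
\end{lemm}

\begin{proof}
Put $Y=\|f(\xi_{T_F})\|$ and $Z=\|\chi(T_F)\|$. We may assume $Y<\infty$. By \eqref{eq:dynkin}, $f=g+H$ on $F$, where $g=G_Fa$ and $H(y)=\E_yf(\xi_{T_F})\ge0$. Doob's inequality gives $\|H^*\|\le CY$.

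1. By \eqref{eq:tangent}, $\chi(T_F)\le g^*+H^*+K$. Now use lemma \ref{lem:pot} and $g\le f$.

2. We first show that $g\le W_F$. On the set $B=\{g>W_F\}\subset F$ we have $f>W_F$, hence
\[
a\le\phi(f)\le\phi(W_F)\le-\Gamma W_F.
\]
So $\Gamma(g-W_F)\ge0$ on $B$, while $g-W_F\le0$ outside $B$. Formula \eqref{eq:dynkin} for $B$ shows that $B$ is empty.

Lemmata \ref{lem:scale} and \ref{lem:pot} now give $\|g^*\|\le CZ$ and $\|K\|\le CZ$. By the inequalities of H\"older and Young,
\[
G_F(f^{\beta-1}a)(x)\le\|K\|\,\|f^*\|^{\beta-1}\le CZ(Z+Y)^{\beta-1}\le C'Z^\beta+Y^\beta,
\]
where $C'$ depends only on $\beta$.
\end{proof}

\subsection{Proof of the criteria valid for every chain}

\begin{proof}[Proof of theorem \ref{thm:var} and of statement 1 of theorem \ref{thm:main}]
Let $(f,V)$ satisfy \eqref{eq:E} with $V\ge f^\beta$, and let $F\subset D$ be finite with $o\in F$. Formula \eqref{eq:dynkin} for $V$ shows that the bracket in \eqref{eq:upper}, at $x=o$, is at most $V(o)$. Letting $F$ increase to $D$, we get $\E_o\psi(T)\le C\mathcal I$.

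Conversely, suppose that $\E_o\psi(T)<\infty$. Take $f=W_D$ and $a=-\Gamma f$, and define
\[
V(x)=G(f^{\beta-1}a)(x)+\E_x\psi(T).
\]
By lemmata \ref{lem:scale} and \ref{lem:pot}, $a\ge\phi(f)$ and $V(x)\le C\,\E_x\psi(T)<\infty$. The second term of $V$ has non-positive drift on $D$, and it dominates $f^\beta$ by Jensen's inequality. So \eqref{eq:E} holds and $\mathcal I\le C\,\E_o\psi(T)$.

Next, let $(F,f,u)$ be as in the definition of $\mathcal S$. By \eqref{eq:dynkin} and \eqref{eq:lower},
\[
u(o)\le G_F(-f^{\beta-1}\Gamma f)(o)\le C\,\E_o\psi(T).
\]
Finally, for finite $F$, take the function $f$ of lemma \ref{lem:scale} and $u=G_F(f^{\beta-1}\phi(f))$. This pair is allowed in the definition of $\mathcal S$, so \eqref{eq:key} gives $\E_o\psi(T_F)\le C\mathcal S$. Let $F$ increase to $D$.
\end{proof}

\begin{proof}[Proof of statement 2 of theorem \ref{thm:main}]
Let $F=F_n$ and $m=\E_of^\beta(\xi_{T_F})$. The variables $v(\xi_{T_F})$ and $h(\xi_{T_F})$ are integrable, so $m<\infty$ by \eqref{eq:cut}. Using \eqref{eq:dynkin} for $h$ and $v$, together with \eqref{eq:cut} and \eqref{eq:lower}, we get
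\begin{align*}
m+nh(o)\le\E_ov(\xi_{T_F})&\le v(o)+G_F(-f^{\beta-1}\Gamma f)(o)\\
&\le v(o)+C\,\E_o\psi(T)+m.
\end{align*}
Cancel $m$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of statements 1 and 2 of theorem \ref{thm:one}]
For statement 1, apply the first part of lemma \ref{lem:scale} with $\chi(t)=t^q$ and take $V=W_D$.

For statement 2, put $S(t)=\Pp_o(T>t)$. Dynkin's formula, localised on finite sets, gives
\[
\E_o(V(\xi_t);t<T)\le V(o),\qquad c\,G(V^{1-1/q})(o)\le V(o).
\]
The function $u\mapsto u^{1-1/q}$ is convex and non-increasing. Jensen's inequality, conditionally on $\{T>t\}$, therefore yields
\[
\E_o\bigl(V^{1-1/q}(\xi_t);t<T\bigr)\ge S(t)\bigl(V(o)/S(t)\bigr)^{1-1/q}=V(o)^{1-1/q}S(t)^{1/q}.
\]
Integrating in $t$ gives the stated bound. As $S^{1/q}$ is monotone and integrable, $tS(t)^{1/q}\to0$.
\end{proof}

\subsection{Proof of the converse for non-existence}

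We must now produce three fixed functions. The first lemma treats the first moment of an additive functional.

\begin{lemm}\label{lem:linear}
Let $\Gamma$ be row-finite, and let $w\ge0$ satisfy $Gw(o)=\infty$. Let $(F_n)$ be finite sets containing $o$ and increasing to $D$. There exist functions $h,v$ vanishing outside $D$ and indices $n_1<n_2<\cdots$ such that
\[
h(o)=1,\qquad \Gamma h=0\text{ and }\Gamma v\le w\text{ on }D,\qquad v\ge kh\text{ on }\partial F_{n_k}.
\]
\end{lemm}

\begin{proof}
The numbers $m_n=G_{F_n}w(o)$ are finite and tend to infinity. For large $n$, put $u_n=G_{F_n}w/m_n$. Then $u_n(o)=1$, and $\Gamma u_n=-w/m_n$ on $F_n$. Outside $F_n$ we have $u_n=0$, hence $\Gamma u_n\ge0$.

For each $x\in D$, \eqref{eq:path} gives $u_n(x)\le1/\alpha_x$ for large $n$. So a subsequence converges pointwise to a function $h$ with $h(o)=1$. Row-finiteness gives $\Gamma h=0$ on $D$.

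The sets $F_n\cup\partial F_n$ are finite and increasing. Within the subsequence, choose $(n_j)$ so that $m_{n_j}\ge2^j$ and, for $j\ge2$,
\[
|u_{n_j}-h|\le2^{-j}\qquad\text{on }F_{n_{j-1}}\cup\partial F_{n_{j-1}}.
\]
The series $v=\id_D+\sum_{j\ge1}(h-u_{n_j})$ converges at every point. By row-finiteness we may apply $\Gamma$ term by term, and we find $\Gamma v\le\sum_jw/m_{n_j}\le w$ on $D$.

On $D\cap\partial F_{n_k}$, the functions $u_{n_1},\dots,u_{n_k}$ vanish. Hence $v\ge1+kh-\sum_{j>k}2^{-j}\ge kh$ there. Outside $D$, both $v$ and $h$ vanish.
\end{proof}

We would like to apply this lemma with the weight $w=f^{\beta-1}\phi(f)$ of \eqref{eq:key}. There are two obstacles. The lower moment $\E_o\chi(T)$ may itself be infinite, and $f^\beta$ must be controlled on the boundaries in \eqref{eq:cut}. We remove both by accelerating the chain. The use of a sum of hitting probabilities as a Lyapunov function is borrowed from \cite{MSZ}.

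For $b\ge0$, write $\Lambda(b)=\int_0^Tb(\xi_t)\,dt$ and $W^b(x)=\E_x\chi(\Lambda(b))$.

\begin{lemm}\label{lem:clock}
Under the hypotheses of statement 3 of theorem \ref{thm:main}, there exist a function $b:D\to]0,1]$, finite sets $F_n\ni o$ increasing to $D$, and a finite function $U\ge0$ with $\Gamma U\le0$ on $D$, such that
\[
W^b<\infty,\qquad \E_o\psi(\Lambda(b))=\infty,\qquad (W^b)^\beta\le U\text{ on every }\partial F_n.
\]
\end{lemm}

\begin{proof}
For finite $B\subset D$, let $\pi_B(x)$ be the probability, starting from $x$, of visiting $D\setminus B$ before $T$. Then $P\pi_B\le\pi_B$ on $D$, and $\pi_B=1$ on $D\setminus B$. From $o$, the chain reaches $A$ in finitely many jumps, so $\pi_B(o)\to0$ as $B$ increases to $D$.

Since $A\ne\emptyset$ and the chain is irreducible, the time spent at $y\in D$ before $T$ is exponentially distributed under $\Pp_y$. From any other starting point it is stochastically smaller. Hence, for finitely supported $c\ge0$, the variable $\Lambda(c)$ has all moments, and both $Gc$ and $W^c\le\chi(Gc)$ are bounded. Summing small multiples of the functions $\id_{\{y\}}$, we obtain $b_0:D\to]0,1]$ with $Gb_0\le1$. Then $W^{b_0}$ is bounded too.

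Let $n\ge1$, suppose that $b_0,\dots,b_{n-1}$ have been chosen, and put $M_n=1+\sum_{k<n}\sup W^{b_k}$. Choose a finite set $F_n\subset D$ containing $o$, the previous sets and the first $n$ points of an enumeration of $D$, such that
\[
\pi_{F_n}(o)\le2^{-n}M_n^{-\beta}.
\]
We claim that there is a finitely supported $b_n:D\to[0,1]$ with
\begin{equation}\label{eq:bn}
\E_o\psi(\Lambda(b_n))=n,\qquad W^{b_n}\le2^{-n}\text{ on }F_n\cup\partial F_n.
\end{equation}

Let $B\subset D$ be finite. We have $\chi(T)\le\chi(\Lambda(\id_B))+\chi(\Lambda(\id_{D\setminus B}))$, and the first term on the right has all moments. Therefore $\E_o\psi(\Lambda(\id_{D\setminus B}))=\infty$. By monotone convergence, some finite $B'\subset D\setminus B$ satisfies $n\le\E_o\psi(\Lambda(\id_{B'}))<\infty$. By continuity, the equality in \eqref{eq:bn} holds for $b_n=\epsilon\id_{B'}$ with some $\epsilon\in]0,1]$. H\"older's inequality and \eqref{eq:path} give
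\[
\alpha_xW^{b_n}(x)\le W^{b_n}(o)\le n^{1/\beta}\pi_B(o)^{1-1/\beta},\qquad x\in D.
\]
The set $F_n\cup\partial F_n$ is finite and $W^{b_n}$ vanishes outside $D$. So \eqref{eq:bn} holds if $B$ is large enough.

Put $b=\sup_{n\ge0}b_n$. Then $\E_o\psi(\Lambda(b))=\infty$. By subadditivity of $\chi$,
\[
W^b\le\sum_{k\ge0}W^{b_k}\le M_n\qquad\text{on }F_n\cup\partial F_n.
\]
In particular $W^b$ is finite. Finally, let $U=\sum_{n\ge1}M_n^\beta\pi_{F_n}$. We have $PU\le U$ on $D$ and $U(o)\le1$, so $U$ is finite by \eqref{eq:path}. On $D\cap\partial F_n$ we have $U\ge M_n^\beta\ge(W^b)^\beta$. Outside $D$, both $U$ and $W^b$ vanish.
\end{proof}

\begin{proof}[Proof of statement 3 of theorem \ref{thm:main}]
Take $b$, $(F_n)$ and $U$ from lemma \ref{lem:clock}, and extend $b$ by $1$ outside $D$. Consider the generator with entries $\Gamma_{xy}/b(x)$. It has the same embedded chain as $\Gamma$. Its time $T$ has the law of $\Lambda(b)$, and its potential operator is $c\mapsto G(bc)$.

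Apply lemma \ref{lem:scale} to this generator, with $F=D$. We obtain a function $f\le W^b$, admissible on $D$, such that $\Gamma f=-b\phi(f)$ on $D$. In particular $-\phi(f)\le\Gamma f\le0$. For $w=-f^{\beta-1}\Gamma f$, relation \eqref{eq:key} gives
\[
Gw(o)\asymp\E_o\psi(\Lambda(b))=\infty.
\]
Let $h$, $v$ and $(n_k)$ be given by lemma \ref{lem:linear}. Then $\Gamma(v+U)\le w$ on $D$, and $v+U\ge kh+f^\beta$ on $\partial F_{n_k}$. So the functions $f,h,v+U$ and the sets $F_{n_k}$ have the required properties.
\end{proof}

\begin{proof}[Proof of remark \ref{rem:simple}]
Let $q=\beta>1$ and $\chi(t)=t$, so that $\phi=1$. The simplified inequalities follow from \eqref{eq:N}, which proves their necessity. Conversely, if $\Gamma f\ge-1$, then $f\le W_F+H$ in the notation of lemma \ref{lem:two}. The last display in the proof of that lemma then holds with $a=1$ and $K=T_F$. This gives \eqref{eq:lower} with $a=1$, and the proof of statement 2 applies unchanged.

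For $q=1$, sufficiency follows from $nh(o)\le v(o)+\E_oT_{F_n}$. Necessity is lemma \ref{lem:linear} with $w=1$.
\end{proof}

\section{Application to some critical models}\label{sec:appl}

From now on, $\asymp$ refers to large arguments, with constants depending on the model.

\subsection{An integral test at the critical order}

Many critical models are transformed into approximate martingales by a suitable function $\eta$. In the next statement, $\rho(u)$ represents the time scale on which $\eta(\xi_t)$ varies when it is of order $u$.

\begin{prop}\label{pro:test}
Let $q>0$ and $\delta\in]0,1[$. Let $L$ be positive and continuous on $[0,\infty[$ and slowly varying at infinity, and put $\rho(u)=u^{1/q}L(u)$. Suppose that $\eta:\X\to[1,\infty[$ satisfies $\eta\to\infty$ and that, as $\eta(x)\to\infty$,
\begin{gather*}
\sup_{y:\,\Gamma_{xy}>0}|\eta(y)-\eta(x)|=o(\eta(x)),\qquad
\Gamma\eta(x)=O\Bigl(\frac{\eta(x)^{1-\delta}}{\rho(\eta(x))}\Bigr),\\
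\sum_y\Gamma_{xy}(\eta(y)-\eta(x))^2\asymp\frac{\eta(x)^2}{\rho(\eta(x))}.
\end{gather*}
Let $A=\{\eta\le R\}$ with $R$ sufficiently large, and let $o\notin A$.
\begin{enumerate}
\item The chain is recurrent, and $\E_o\tau_A^q<\infty$ if and only if $\int_1^\infty L(u)^q\,du/u<\infty$.
\item If $\int_1^\infty L(u)\,du/u<\infty$, then \eqref{eq:MP1} holds outside $A$ for some $V\to\infty$ which is an increasing function of $\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
We use three facts on regular variation \cite[\S1.5]{BGT}.
\begin{itemize}
\item A regularly varying function takes equivalent values at equivalent arguments.
\item If $g$ is regularly varying of index different from $-1$, its integral over $[1,u]$ (when divergent) or over $[u,\infty[$ (when convergent) is of order $ug(u)$.
\item If $g$ is slowly varying, then $\int_1^ug(y)\,dy/y$ is slowly varying and its ratio to $g(u)$ tends to infinity. The same holds for $\int_u^\infty g(y)\,dy/y$ when it is finite.
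\end{itemize}

Let $\Phi$ be $C^2$ on $[1,\infty[$. Suppose that $\Phi''$ has constant sign, that $|\Phi''|$ is regularly varying, and that $u^{1-\delta}\Phi'(u)=o(u^2|\Phi''(u)|)$. Taylor's formula and the hypotheses show that, for large $\eta$, the drift of $\Phi\circ\eta$ has the sign of $\Phi''$ and
\begin{equation}\label{eq:taylor}
|\Gamma(\Phi\circ\eta)|\asymp\eta^2|\Phi''(\eta)|/\rho(\eta).
\end{equation}
All the functions $\Phi_i$ below meet these requirements. We take $R$ so large that these conclusions hold for them outside $A$.

1. Use the gauge \eqref{eq:power}, and put
\[
\Phi_1(u)=\int_0^u\!\int_z^\infty y^{-2}\rho(y)^s\,dy\,dz\asymp\rho(u)^s,\qquad f=c\,\Phi_1(\eta).
\]
By \eqref{eq:taylor}, $-\Gamma(\Phi_1\circ\eta)\asymp\Phi_1(\eta)^{1-1/s}$. As $f\to\infty$, the chain is recurrent and $T=\tau_A$. The first condition of \eqref{eq:E} holds if $c$ is large, and the first condition of \eqref{eq:N} holds if $c$ is small. For each fixed $c$,
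\[
f^\beta\asymp\eta L(\eta)^q,\qquad -f^{\beta-1}\Gamma f\asymp\rho(\eta)^{q-1}.
\]

Suppose that the integral converges, and take $c$ large. Let
\[
\Phi_2(u)=\int_0^u\!\int_z^\infty L(y)^q\,\frac{dy}{y}\,dz.
\]
Then $-\Gamma(\Phi_2\circ\eta)\asymp\rho(\eta)^{q-1}$ and $\Phi_2(\eta)/f^\beta\to\infty$. Statement 1 of theorem \ref{thm:main} applies with $V$ a large multiple of $\Phi_2(\eta)$.

Suppose that the integral diverges, and take $c$ small. Let
\[
\Phi_3(u)=\int_1^u\!\int_1^zL(y)^q\,\frac{dy}{y}\,dz,\qquad \Phi_4(u)=u-u^{1-\delta/2},
\]
and put $v=\epsilon\Phi_3(\eta)+\max_Af^\beta$ and $h=\Phi_4(\eta)-\Phi_4(R)$. Then $h(o)>0$, and \eqref{eq:taylor} gives \eqref{eq:N} for small $\epsilon>0$. On $A$ we have $h\le0$ and $v\ge f^\beta$. At infinity, $v/(f^\beta+h)\to\infty$. Hence \eqref{eq:cut} holds for $F_n=D\cap\{\eta\le R_n\}$ with $R_n$ large, and statement 2 of theorem \ref{thm:main} applies.

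2. Take $V=\Phi_5(\eta)$, where $\Phi_5(u)=u+\int_0^u\int_z^\infty L(y)y^{-1}\,dy\,dz\asymp u$. By \eqref{eq:taylor}, $-\Gamma V\asymp\eta^{1-1/q}\asymp V^{1-1/q}$.
\end{proof}

\subsection{Lamperti models}

Let $\X=\Z_+$. Suppose that the embedded chain has uniformly bounded jumps, whose first two moments from $x$ are $\mu/x+O(x^{-1-\epsilon})$ and $\sigma^2+O(x^{-\epsilon})$, with $\epsilon,\sigma>0$. Assume that $\theta:=1-2\mu/\sigma^2>0$ and that $\gamma_x\asymp x^{2-\kappa}/\ell(x)$, where $\kappa>0$ and $\ell$ is positive, continuous and slowly varying.

A Taylor expansion shows that $\eta(x)=(1+x)^\theta$ satisfies $\Gamma\eta(x)=O(\gamma_xx^{\theta-2-\min(\epsilon,1)})$. Proposition \ref{pro:test} therefore applies with $q=\theta/\kappa$ and $L(u)=\ell(u^{1/\theta})$. For $A$ a sufficiently long initial interval and $o\notin A$, we obtain
\[
\E_o\tau_A^{\theta/\kappa}<\infty\iff\int_1^\infty\ell(x)^{\theta/\kappa}\,\frac{dx}{x}<\infty.
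\]
The order $\theta/\kappa$ is the threshold found in \cite{MP} for $\ell=1$.

\begin{proof}[Proof of statement 3 of theorem \ref{thm:one}]
Let the embedded chain be the reflected simple random walk on $\Z_+$. Take
\[
\eta(x)=x+1,\qquad L(u)=(\ln(u+2))^{-1/q},\qquad \gamma_x=\eta(x)^2/\rho(\eta(x)).
\]
Since $q<1$, we have $\int_1^\infty L(u)\,du/u<\infty$ and $\int_1^\infty L(u)^q\,du/u=\infty$. Apply both statements of proposition \ref{pro:test}.
\end{proof}

\subsection{A comb}\label{ssec:comb}

Take a spine $0,1,2,\dots$, teeth $0',1',2',\dots$ and one further state $z$. Let $A=\{z\}$ and $o=0$. The non-zero jump rates are
\[
\Gamma_{z,0}=\Gamma_{n,n+1}=\Gamma_{n,z}=1,\qquad \Gamma_{n,n'}=2^{-n},\qquad \Gamma_{n',z}=2^{-n^2}.
\]
The chain is recurrent and row-finite. It reaches $n'$ before $z$ with probability at least $6^{-n}/3$, and then waits there for a mean time $2^{n^2}$. So $\E_o\tau_A^q=\infty$ for every $q>0$, and by theorem \ref{thm:main} the conditions \eqref{eq:N} and \eqref{eq:cut} can be met at every order.

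In contrast, no $g\to\infty$ satisfies the first two inequalities of \eqref{eq:MP2} outside a finite set. They would give $\Gamma g^r-rg^{r-1}\Gamma g=O(g^{r-1})$. By convexity, every jump contributes a non-negative amount to the left side. The jump from $n$ to $z$ alone contributes $(r-1+o(1))g(n)^r$, a contradiction.

The same chain shows that $v$ cannot be taken bounded below in the case $q=1$ of remark \ref{rem:simple}. Otherwise we could add a constant and assume $v\ge0$. Then $\Gamma v\le1$ gives $v(n+1)\le(2+2^{-n})v(n)+1$. Since $z$ belongs to every $\partial F_k$, we have $h(n')\le h(z)\le0$, and hence $h(n+1)\ge(2+2^{-n})h(n)$. So $v/h$ is bounded on the spine. This is impossible, because every $\partial F_k$ meets the spine.

\subsection{Stars}

\begin{proof}[Proof of proposition \ref{pro:opt}]
Let $\X=\{z,o,1,2,\dots\}$ and $A=\{z\}$. The non-zero jump rates are $\Gamma_{z,o}=1$, $\Gamma_{o,k}=p_k$ and $\Gamma_{k,z}=1/t_k$, where $\sum_kp_k<\infty$. The chain is recurrent, and $\E_o\tau_A^q<\infty$ if and only if $\sum_kp_kt_k^q<\infty$.

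1. Take $p_k=2^{-k}$ and $t_k=2^{k^2}$. Given $g_1,\dots,g_m$, put $e_k=(1,g_1(k),\dots,g_m(k))$, so that $\sum_kp_k|e_k|<\infty$. Choose a finite set $I$ such that $(e_k)_{k\in I}$ is a basis of the span of all the $e_k$.

Let $n>\max I$, and set $p'_k=\exp(-t_k)\le p_k$ for $k>n$. Write
\[
\sum_{k>n}(p_k-p'_k)e_k=\sum_{k\in I}\epsilon_ke_k.
\]
The coefficients $\epsilon_k$ tend to $0$ as $n\to\infty$. Fix $n$ so large that $p'_k:=p_k+\epsilon_k>0$ for $k\in I$, and put $p'_k=p_k$ for the remaining $k\le n$. Then $\sum_kp'_ke_k=\sum_kp_ke_k$. So replacing $p$ by $p'$ preserves $\gamma_o$ and all the drifts $\Gamma g_i$, while $\sum_kp'_kt_k^q<\infty$ for every $q$.

2. Take $t_k^q=2^{k^2}$, $c_k=k^{q-2}$ and $p_k=c_kt_k^{-q}$. Then $\E_o\tau_A^q<\infty$. Let $\Gamma V<0$ outside $A$. Subtracting a constant, we may assume $V(z)=0$. Then $V>0$ elsewhere and $\Gamma V(k)=-V(k)/t_k$. Put $r_k=V(k)/t_k^q$ and $\epsilon_k=c_kr_k=p_kV(k)$, so that $\sum_k\epsilon_k<\infty$.

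Suppose first that $\inf_kr_k=0$. Choose an infinite set $J$ with $\sum_{k\in J}r_k<\infty$, and increase $p_k$ by $t_k^{-q}$ for $k\in J$. This makes the $q$-th moment infinite and changes $\Gamma V(o)$ by a finite amount. Adding a jump from $o$ to $z$ at a sufficiently large rate gives $\Gamma'V(o)\le\Gamma V(o)$, and the moment remains infinite.

Suppose now that $\inf_kr_k>0$. Since also $r_k=O(k^2)$, there is $k_0$ such that $V(k+1)\ge2V(k)$ and $\epsilon_k\le1/2$ for $k\ge k_0$. Modify the rows $k\ge k_0$ as follows. The chain waits at $k$ for a mean time $\epsilon_kt_k$. It then jumps to $k+1$ with probability $(1-\epsilon_k)V(k)/V(k+1)\le1/2$, and to $z$ otherwise. The new chain is irreducible and recurrent, and $\Gamma'V(k)=-V(k)/t_k=\Gamma V(k)$.

Since $\prod_{k\ge k_0}(1-\epsilon_k)>0$, the last state visited before $z$ is $k\ge k_0$ with probability at least $c/V(k)$, for some $c>0$. Hence, for some $c'>0$,
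\[
\E'_o\tau_A^q\ge c'\sum_{k\ge k_0}\frac{(\epsilon_kt_k)^q}{V(k)}=c'\sum_{k\ge k_0}c_k\epsilon_k^{q-1}.
\]
If $\epsilon_k<1/k$, then $c_k\epsilon_k^{q-1}>1/k$. Thus $\epsilon_k+c_k\epsilon_k^{q-1}\ge1/k$ for all $k$, and the last series diverges.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AI} S.~Aspandiiarov and R.~Iasnogorodski. General criteria of integrability of functions of passage-times for non-negative stochastic processes and their applications. \emph{Teor. Veroyatnost. i Primenen.}, 43:509--539, 1998.

\bibitem{AIM} S.~Aspandiiarov, R.~Iasnogorodski, and M.~Menshikov. Passage-time moments for nonnegative stochastic processes and an application to reflected random walks in a quadrant. \emph{Ann. Probab.}, 24:932--960, 1996.

\bibitem{Ber} A.~Bernou. On subexponential convergence to equilibrium of Markov processes. arXiv:2004.12826.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular variation}. Cambridge University Press, 1987.

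\bibitem{BM} M.~Bre\v{s}ar and A.~Mijatovi\'c. Subexponential lower bounds for $f$-ergodic Markov processes. arXiv:2403.14826.

\bibitem{DM} C.~Dellacherie and P.-A. Meyer. \emph{Probabilities and potential B}. North-Holland, 1982.

\bibitem{DFG} R.~Douc, G.~Fort, and A.~Guillin. Subgeometric rates of convergence of $f$-ergodic strong Markov processes. \emph{Stochastic Process. Appl.}, 119:897--923, 2009.

\bibitem{Hai} M.~Hairer. How hot can a heat bath get? \emph{Comm. Math. Phys.}, 292:131--177, 2009.

\bibitem{Lam} J.~Lamperti. Criteria for stochastic processes II: passage-time moments. \emph{J. Math. Anal. Appl.}, 7:127--145, 1963.

\bibitem{Mao} Y.-H. Mao. Ergodic degrees for continuous-time Markov chains. \emph{Sci. China Ser. A}, 47:161--174, 2004.

\bibitem{MP} M.~Menshikov and D.~Petritis. Explosion, implosion, and moments of passage times for continuous-time Markov chains: a semimartingale approach. \emph{Stochastic Process. Appl.}, 124:2388--2414, 2014. arXiv:1202.0952.

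\bibitem{MPW} M.~Menshikov, S.~Popov, and A.~Wade. \emph{Non-homogeneous random walks}. Cambridge University Press, 2017.

\bibitem{MW} M.~Menshikov and R.~J. Williams. Passage-time moments for continuous non-negative stochastic processes and applications. \emph{Adv. Appl. Probab.}, 28:747--762, 1996.

\bibitem{MSZ} J.-F. Mertens, E.~Samuel-Cahn, and S.~Zamir. Necessary and sufficient conditions for recurrence and transience of Markov chains, in terms of inequalities. \emph{J. Appl. Probab.}, 15:848--851, 1978.

\bibitem{TT} P.~Tuominen and R.~L. Tweedie. Subgeometric rates of convergence of $f$-ergodic Markov chains. \emph{Adv. Appl. Probab.}, 26:775--798, 1994.

\bibitem{WCZ} L.-D. Wang, Y.~Chen, and Y.-H. Zhang. Non-(strong, geometrically) ergodicity criteria for discrete time Markov chains on general state spaces. arXiv:2503.18046.

\bibitem{Wei} Z.-F. Wei. Inverse problems for ergodicity of Markov chains. arXiv:2001.00134.

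\bibitem{Won} W.~M. Wonham. Liapunov criteria for weak stochastic stability. \emph{J. Differential Equations}, 2:195--207, 1966.

\end{thebibliography}
\end{document}
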